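\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Translation surfaces of finite area as limits of pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible non-negative integer matrix with spectral radius greater than $1$, together with a stacking order, determines a translation surface of finite area, typically of infinite type, and a hyperbolic affine automorphism of it. We show that every such pair is a geometric limit, without loss of area, of explicit pseudo-Anosov maps of compact translation surfaces. This answers, for these flat models, a question of Hillen, Loving and Wu. We then prove the same for every hyperbolic affine automorphism with positive eigenvalues of a connected translation surface of finite area, once a totally disconnected invariant set of area zero is deleted. This set can be chosen to meet any given compact set in length zero. All of our approximating maps have a power arising from Penner's construction, and for such maps the deletion cannot always be avoided.
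\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{From the baker's map to closed surfaces}

Take a square, stretch it to twice its height and half its width, cut it across the middle, and set the two halves side by side. This is the baker's map. It is discontinuous along the cut, but we can mend it by sewing the two edges of the cut together wherever they land, and doing likewise for the inverse map. Infinitely many seams are needed. The outcome is Chamanara's surface \cite{Ch}, which has finite area and infinite genus, and on which the baker's map is an affine homeomorphism.

The same procedure applies to any finite collection of rectangles whose widths and heights are the Perron--Frobenius eigenvectors of an integer matrix; see \cite{LT} for a general framework. Baik, Rafiqi and Wu \cite{BRW} gave conditions under which a construction of this kind closes up to a pseudo-Anosov map. Hillen, Loving and Wu \cite{HLW} used a similar one to realize every weak Perron number as the stretch factor of an end-periodic map. They asked whether the resulting surfaces of infinite type are limits of translation surfaces of finite type, and whether the maps are limits of pseudo-Anosov maps of those surfaces.

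Such approximations have been known for particular examples. Bowman \cite{Bo} showed that the Arnoux--Yoccoz surfaces \cite{AY} converge to a surface of infinite genus carrying a variant of the baker's map. De Carvalho and Hall \cite{dCH} obtained the tight horseshoe as a limit of pseudo-Anosov maps of the sphere, and one more example appears in \cite{HLW}. On the topological side, Landry, Minsky and Taylor \cite{LMT} represented every atoroidal end-periodic map as a first return map of a pseudo-Anosov suspension flow. We know of no earlier general result on the convergence of the flat structures.

In this paper we will show that \emph{every} surface sewn from finitely many rectangles in this way is, together with its affine map, a limit of pseudo-Anosov maps of compact translation surfaces (Theorem~\ref{T:finite}). The flat metrics, the maps, the stretch factors and the total areas all converge. We read the question of \cite{HLW} as a question about these affine models, with the endpoints of the seams deleted. (A map that is literally end-periodic has wandering open sets, so it cannot preserve a finite area form.) We will then drop the rectangles from the hypothesis. Any hyperbolic automorphism of any connected translation surface of finite area is such a limit after a thin invariant set is deleted (Theorem~\ref{T:general}). Nothing is assumed about the singularities of the surface or the arithmetic of the stretch factor.

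The approximating maps are built in \S\ref{S:build}. Each is a rotation composed with Dehn twists of two signs, a scheme due to Penner \cite{P1,P2}; Liechti and Strenner \cite{LS} found a description of this kind for the Arnoux--Yoccoz maps. The twists are carried out on the flat surface by a version of the staircase moves of Delecroix and Ulcigrai \cite{DU}. The new point is that a rectangle can be viewed as a degenerate annulus, in such a way that one Dehn twist converts its division into horizontal strips to its division into vertical strips. The two divisions may be prescribed independently, and so no combinatorial condition is needed.

\subsection{Background on translation surfaces and their limits}

A \emph{translation surface} is a surface, not necessarily connected or complete, with an atlas whose transition maps are translations. Thus singular points are regarded as deleted. The one exception is a \emph{compact translation surface}, by which we mean a closed connected surface glued from finitely many polygons by translations; it may have cone points.

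For $\lambda>1$, set
\[
A_\lambda=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.
\]
A \emph{hyperbolic automorphism} with \emph{stretch factor} $\lambda$ is a homeomorphism that is affine in charts with derivative $A_\lambda$. On a connected surface of finite area, every affine automorphism with distinct positive eigenvalues takes this form after a linear change of charts. On a compact translation surface of genus at least $2$, a hyperbolic automorphism is a pseudo-Anosov map with orientable foliations.

The following is the convergence of metrics used in \cite{Bo}, strengthened to include the maps and the areas.

\begin{definition}\label{D:limit}
Let $\phi$ be a hyperbolic automorphism of $X$, and let $f_n$ be hyperbolic automorphisms of compact translation surfaces $S_n$. We say that $(S_n,f_n)$ \emph{converges} to $(X,\phi)$ if the stretch factors and the areas converge to those of $(X,\phi)$, and there are smooth embeddings $\iota_n:U_n\to S_n$ of open sets $U_n\subset X$, avoiding the cone points, with the following property. On every compact subset of $X$, the maps $\iota_n$ and $\iota_n^{-1}f_n\iota_n$ are defined for large $n$, and
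\[
D\iota_n\to I,\qquad \iota_n^{-1}f_n\iota_n\to\phi
\]
uniformly.
\end{definition}

\begin{definition}
A pseudo-Anosov map is of \emph{Penner type} if some positive power of it arises from the construction of \cite{P1}. That is, there are two multicurves that fill the surface, and the power is isotopic to a product of right twists about curves of the first and left twists about curves of the second, in which every curve occurs.
\end{definition}

We will often use the \emph{identity principle}: two affine maps from a connected open subset of $\R^2$ to a translation surface coincide if they coincide near one point.

\section{From rectangles to parallelograms}\label{S:build}

\subsection{Diagrams and seams}\label{S:seams}

A \emph{diagram} $D$ is a finite, strongly connected, directed graph with spectral radius $\lambda>1$, together with two linear orders at each vertex, one on the outgoing edges and one on the incoming edges. Loops and multiple edges are allowed. We write $s(e)$ and $t(e)$ for the source and target of an edge. Let $M_{uv}$ be the number of edges from $u$ to $v$, and fix positive vectors $h,w$ with
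\[
Mh=\lambda h,\qquad M^\top w=\lambda w.
\]

To each vertex we attach the rectangle $R_v=(0,w_v)\times(0,h_v)$. We divide it, from bottom to top, into open horizontal strips $H_e$ of height $h_{t(e)}/\lambda$, one for each outgoing edge in order. We also divide it, from left to right, into open vertical strips $V_e$ of width $w_{s(e)}/\lambda$, one for each incoming edge in order. Let $\phi_D$ send $H_e$ onto $V_e$ with derivative $A_\lambda$.

Now we sew. Let $\phi_+$ send the open top side of $R_v$ affinely onto the top of $V_e$, where $e$ is the last edge leaving $v$. This is an injective self-map of the union of the top sides, and its image misses the top of $V_e$ whenever $e$ is not last. Hence the segments $\phi_+^k(\text{top of }V_e)$, for $k\ge0$ and $e$ not last, are pairwise disjoint. Define $\phi_-$ in the same way with bottom sides and first edges. Whenever $e'$ is the outgoing edge that follows $e$, we glue
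\[
\phi_+^k(\text{top of }V_e)\quad\text{to}\quad\phi_-^k(\text{bottom of }V_{e'})\qquad(k\ge0)
\]
by translation; both have length $\lambda^{-k-1}w_{s(e)}$. The vertical sides are sewn by the same rule, using $\phi_D^{-1}$ and the incoming orders.

The open rectangles and open seams form a translation surface $X_D$ of area $\sum_v w_vh_v$. The map $\phi_D$ extends to a hyperbolic automorphism of $X_D$. It sends the cut between $H_e$ and $H_{e'}$ to the seam with $k=0$, and the $k$th seam to the next one, and its inverse does the same for the vertical cuts and seams. In particular, every orbit meets one of the open rectangles.

\subsection{Zones and twists}\label{S:zones}

Fix $N\ge3$ coprime to the length of some directed cycle of $D$. For each vertex $v$, edge $e$ and \emph{level} $j\in\Z/N\Z$, choose a vector $\alpha_{v,j}$ in the open fourth quadrant and a vector $\beta_{e,j}$ in the open first quadrant. We call such a choice \emph{admissible}. Any $\alpha$ and $\beta$ then satisfy $\det(\alpha,\beta)>0$ and span a parallelogram $\{\xi\alpha+\eta\beta:0\le\xi,\eta\le1\}$. We refer to $\xi=\eta=0$ as its \emph{base point}.

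For each $e$ and $j$ we take two parallelograms:
\[
P_{e,j}\ \text{ spanned by }\alpha_{s(e),j},\ \beta_{e,j};\qquad
Q_{e,j}\ \text{ spanned by }\alpha_{t(e),j-1},\ \beta_{e,j}.
\]
We glue them into annuli, called \emph{zones}, in two ways.
\begin{itemize}
\item The zone $a(v,j)$ consists of the $P_{e,j}$ with $s(e)=v$, in the outgoing order, followed by the $Q_{e,j+1}$ with $t(e)=v$, in the incoming order. The side $\eta=1$ of each is glued to the side $\eta=0$ of the next, cyclically.
\item The zone $b(e,j)$ consists of $P_{e,j}$ and $Q_{e,j}$. The side $\xi=1$ of each is glued to the side $\xi=0$ of the other.
\end{itemize}
Every side is now glued to exactly one other by a translation, so we have a closed surface. It is connected, because $b(e,j)$ joins $a(s(e),j)$ to $a(t(e),j-1)$ and some cycle of $D$ has length coprime to $N$.

The core curves of the $a$-zones and of the $b$-zones form two multicurves. They cross once in each parallelogram, always with the same sign, and their complement is a union of disks around the vertices. So they fill. For a fixed $e$, the cores of $a(s(e),j)$ and $b(e,j)$ cross exactly once, and the pairs with $j=2,4,\dots,2\lfloor N/2\rfloor$ are disjoint from one another. The genus is therefore at least $\lfloor N/2\rfloor$.

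The \emph{crossing vector} of a zone is the spanning vector common to its parallelograms. Its \emph{period} is the sum of their other spanning vectors.

\begin{lemma}\label{L:twist}
Suppose a zone has crossing vector $\gamma$ and period $B$, and that replacing $\gamma$ by $\gamma-B$ gives another admissible choice. Then the two choices define the same translation surface. The two tilings differ by a Dehn twist in the zone, whose handedness is determined by the sign of $\det(\gamma,B)$.
\end{lemma}

\begin{proof}
Lay the other spanning vectors of the zone end to end, periodically, to form a broken line $\Gamma\subset\R^2$ with $\Gamma+B=\Gamma$. The function $\det(\gamma,\cdot)$ is strictly monotone along $\Gamma$, so every line parallel to $\gamma$ meets $\Gamma$ exactly once. Hence the parallelograms tile the strip between $\Gamma$ and $\Gamma+\gamma$, and the zone is this strip modulo $B$.

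The same holds for $\gamma-B$. But $\Gamma+\gamma-B=\Gamma+\gamma$, so the strip is the same, and each of its boundary edges is glued to the same neighbor as before. The piecewise affine map between the two tilings fixes $\Gamma$ and translates $\Gamma+\gamma$ by $-B$. This is a Dehn twist, with handedness as stated.
\end{proof}

We call this change of tiling a \emph{twist} of the zone. Note that $\det(\gamma,B)$ is positive for the $a$-zones and negative for the $b$-zones.

\subsection{The surfaces $(S_N,f_N)$}\label{S:SN}

We now choose the vectors so that twisting one level of $a$-zones and one level of $b$-zones has the same effect as applying a hyperbolic matrix and shifting all the levels. Let $\Delta$ be the diagonal matrix whose entry at $v$ is the in-degree plus the out-degree of $v$. For $z>1$, set
\[
L_N(z)=z^{-1}M+z^{-N}\Delta+z^{1-2N}M^\top .
\]

\begin{lemma}\label{L:PF}
For large $N$ there are a number $\mu=\mu_N>1$ and positive vectors $x,y$ such that
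\[
L_N(\mu)\,y=(1-\mu^{-N})^2y,\qquad L_N(\mu)^\top x=(1-\mu^{-N})^2x,
\]
and $\mu\to\lambda$, $x\to w$, $y\to h$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The spectral radius of $L_N(z)$, minus $(1-z^{-N})^2$, is continuous in $z$. It tends to $\lambda/z-1$ as $N\to\infty$, so it vanishes at some $\mu_N$ with $\mu_N\to\lambda$. The matrix $L_N(\mu)$ is non-negative and irreducible, and we take $x$ and $y$ to be its Perron--Frobenius vectors, with the same coordinate sums as $w$ and $h$. Since $L_N(\mu)\to M/\lambda$, their only possible limit points are $w$ and $h$.
\end{proof}

Put $\eps=\mu^{-N}$, and define positive numbers $x_e,y_e$ for each edge by
\begin{equation}\label{E:edge}
(1-\eps)x_e=x_{s(e)}+\eps\mu\,x_{t(e)},\qquad
(1-\eps)y_e=y_{t(e)}+\eps\mu\,y_{s(e)}.
\end{equation}
With this notation, the equations of Lemma~\ref{L:PF} read
\begin{equation}\label{E:vertex}
\begin{aligned}
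(1-\eps)x_v&=\mu^{-1}\sum_{t(e)=v}x_e+\eps\sum_{s(e)=v}x_e,\\
(1-\eps)y_v&=\mu^{-1}\sum_{s(e)=v}y_e+\eps\sum_{t(e)=v}y_e.
\end{aligned}
\end{equation}
For each \emph{integer} $j$, let
\[
\alpha_v(j)=(\mu^{-j}x_v,\ -\mu^{j-N}y_v),\qquad
\beta_e(j)=(\mu^{-j}x_e,\ \mu^{j-N-1}y_e).
\]
These vectors lie in the required quadrants, and $A_\mu$ increases $j$ by one. Comparing coordinates, we see that \eqref{E:vertex} and \eqref{E:edge} are respectively equivalent to
\begin{align}
\alpha_v(N)&=\alpha_v(0)-\sum_{s(e)=v}\beta_e(N)-\sum_{t(e)=v}\beta_e(1),\label{E:a}\\
\beta_e(N+1)&=\beta_e(1)-\alpha_{s(e)}(1)-\alpha_{t(e)}(N).\label{E:b}
\end{align}
Let $S_N$ be the surface of \S\ref{S:zones} with
\[
\alpha_{v,j}=\alpha_v(j)\quad(0\le j\le N-1),\qquad
\beta_{e,j}=\beta_e(j)\quad(1\le j\le N).
\]

\begin{proposition}\label{P:pA}
For large $N$, the surface $S_N$ has a hyperbolic automorphism $f_N$ with stretch factor $\mu_N$, which is a pseudo-Anosov map of Penner type.
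\end{proposition}

\begin{proof}
First twist all the zones $a(v,0)$. By \eqref{E:a}, this replaces $\alpha_v(0)$ by $\alpha_v(N)$. Call the new parallelograms $P'_{e,j}$ and $Q'_{e,j}$. Next twist all the zones $b(e,1)$. By \eqref{E:b}, this replaces $\beta_e(1)$ by $\beta_e(N+1)$. Call the new parallelograms $P''_{e,j}$ and $Q''_{e,j}$. By Lemma~\ref{L:twist}, all three tilings are tilings of $S_N$.

Each vector of the last tiling at level $j+1$ is $A_\mu$ times the corresponding vector of the first tiling at level $j$. The gluing pattern is invariant under the shift of levels. So the maps
\[
P_{e,j}\to P''_{e,j+1},\qquad Q_{e,j}\to Q''_{e,j+1}
\]
with derivative $A_\mu$ fit together to a hyperbolic automorphism $f_N$. It is pseudo-Anosov once $N\ge4$.

Topologically, $f_N$ is the shift of levels, which has order $N$, composed with Dehn twists in the zones $a(v,0)$ and $b(e,1)$. Therefore $f_N^N$ is a product of twists in all the zones, those in $a$-zones having one handedness and those in $b$-zones the other.
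\end{proof}

\section{Passing to the limit: $(S_N,f_N)\to(X_D,\phi_D)$}

As $N$ grows, almost all of the parallelograms of $S_N$ flatten out. We shall see that the ones that survive assemble into the rectangles of $D$. Throughout, $N$ runs through the integers coprime to the length of a fixed cycle.

\begin{theorem}\label{T:finite}
For every diagram $D$, the pseudo-Anosov maps $(S_N,f_N)$ converge to $(X_D,\phi_D)$.
\end{theorem}

We first show that it suffices to find the rectangles in $S_N$; the seams then take care of themselves. With \S\ref{S:general} in mind, we allow infinitely many rectangles.

\begin{definition}
A \emph{rectangle system} for $(X,\phi)$ consists of a countable directed graph, pairwise disjoint embedded open rectangles $R_v\subset X$ with horizontal and vertical sides, and pairwise disjoint open strips $H_e\subset R_{s(e)}$ of full width, such that
\begin{itemize}
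\item $V_e=\phi(H_e)$ is a strip of full height in $R_{t(e)}$;
\item the union of the $H_e$ has full measure in $X$;
\item every orbit of $\phi$ meets some $R_v$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:patch}
Let $(X,\phi)$ have a rectangle system. Let $f_n$ be hyperbolic automorphisms of compact translation surfaces $S_n$, whose stretch factors and areas converge to those of $(X,\phi)$. Suppose there are translation embeddings $\kappa_{v,n}$ of open subsets of $R_v$ into $S_n$, avoiding the cone points, such that:
\begin{enumerate}
\item every compact subset of $R_v$ lies in the domain of $\kappa_{v,n}$ for large $n$;
\item for each $n$, the images of the $\kappa_{v,n}$ are pairwise disjoint;
\item $f_n(\kappa_{s(e),n}(p))=\kappa_{t(e),n}(\phi(p)+o(1))$ for every $e$ and every $p\in H_e$.
\end{enumerate}
Then $(S_n,f_n)$ converges to $(X,\phi)$.
\end{lemma}

\begin{proof}
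We suppress the index $n$. The open sets $\phi^k(R_v)$, $k\in\Z$, cover $X$. On each of them we have the sequence of maps
\[
\kappa_v^k=f^k\circ\kappa_v\circ\phi^{-k}.
\]
These maps are injective, affine, eventually defined on any compact subset, and have derivative tending to $I$. Say that two such sequences $\kappa,\kappa'$ \emph{agree} at $p$ if $\kappa'(p)=\kappa(p+o(1))$. This is an equivalence relation.

Suppose $\kappa$ and $\kappa'$ agree at one point of a flat disk whose closure lies in both of the open sets. By the identity principle, on the whole disk $\kappa'$ is $\kappa$ precomposed with an affine map tending to the identity. So the set of points where they agree is open and closed in the intersection of the two open sets.

Almost every $p\in X$ has its entire orbit in $\bigcup H_e$. For such a $p$ and each $k$, the point $\phi^{-k}(p)$ lies in exactly one $H_e$, and (3) says that $\kappa_{s(e)}^k$ and $\kappa_{t(e)}^{k-1}$ agree at $p$. Thus all the sequences defined at $p$ agree there. Since these points are dense, any two of the sequences agree wherever both are defined.

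Let $K\subset X$ be compact. Take a finite smooth partition of unity $\{\rho_i\}$ on a neighborhood of $K$, with each $\rho_i$ compactly supported in some $\phi^k(R_v)$, and let $\kappa_i$ be the corresponding sequence. Near a point of $K$, choose any one $\kappa$ defined there, and write $\kappa_i(p)=\kappa(p+u_i(p))$ near the support of $\rho_i$. The $u_i$ tend to $0$ in $C^1$. Set
\[
\iota(p)=\kappa\Big(p+\sum_i\rho_i(p)u_i(p)\Big).
\]
Affine maps preserve barycenters, so for large $n$ this does not depend on the choice of $\kappa$. We obtain a smooth map $\iota$ on a neighborhood of $K$ that is locally of the form $\kappa\circ(\id+o(1))$, with error small in $C^1$. Hence $D\iota\to I$.

We claim that $\iota$ is injective on $K$ for large $n$. If not, then along a subsequence $\iota(p_n)=\iota(q_n)$, where $p_n\ne q_n$, $p_n\to p$ and $q_n\to q$. The local form of $\iota$ rules out $p=q$. Let $\kappa$ and $\kappa'$ be defined at $p$ and $q$, so that $\kappa(p+o(1))=\kappa'(q+o(1))$. Both maps are affine with derivative tending to $I$, and therefore
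\[
\kappa(p+u+o(1))=\kappa'(q+u+o(1))
\]
for every sufficiently small vector $u$. Choose $u$ so that $p+u$ and $q+u$ are distinct points lying in rectangles $R_v$ and $R_{v'}$. Then $\kappa_v(p+u+o(1))=\kappa_{v'}(q+u+o(1))$. This contradicts either (2) or the injectivity of $\kappa_v$.

Finally, $f\circ\kappa_v^k=\kappa_v^{k+1}\circ\phi$. By the local form of $\iota$, this gives $\iota^{-1}f\iota\to\phi$ uniformly on compact subsets of the interior of $K\cap\phi^{-1}(K)$. Letting $K$ exhaust $X$ sufficiently slowly as $n\to\infty$, we obtain the embeddings of Definition~\ref{D:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
The rectangles of \S\ref{S:seams} are a rectangle system for $(X_D,\phi_D)$, and $\mu_N\to\lambda$. By \eqref{E:edge}, $x_e\to w_{s(e)}$ and $y_e\to h_{t(e)}$. Hence
\begin{align*}
\alpha_v(0)&\to(w_v,0),&\alpha_v(1)&\to(w_v/\lambda,0),&\alpha_v(N)&\to(0,-h_v),\\
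\beta_e(1)&\to(w_{s(e)}/\lambda,0),&\beta_e(N)&\to(0,h_{t(e)}/\lambda),&\beta_e(N+1)&\to(0,h_{t(e)}).
\end{align*}

\emph{Area.} The parallelogram $P_{e,0}$ is spanned by $\alpha_{s(e)}(0)$ and $\beta_e(N)$, so its area tends to that of $H_e$. Every other parallelogram of the first tiling is spanned by some $\alpha_v(i)$ and $\beta_e(j)$ with $j-i\in\{0,1\}$. Its area is $O(\mu^{-N})$, uniformly in $i$. There are $O(N)$ of these, so $\area S_N\to\area X_D$.

\emph{Rectangles.} Unroll the zone $a(v,0)$ to the strip between $\Gamma$ and $\Gamma+\alpha_v(0)$, as in Lemma~\ref{L:twist}, with the base point of its first parallelogram at the origin. In the limit, the outgoing edges carry $\Gamma$ from $(0,0)$ up to $(0,h_v)$, and the incoming edges carry it across to $(w_v,h_v)$. The period tends to $(w_v,h_v)$. The line $\Gamma+\alpha_v(0)$ tends to the staircase that runs along the bottom and right sides of $R_v$. So the strip degenerates to the chain of rectangles $R_v+\Z(w_v,h_v)$, which touch at their corners.

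Every compact subset of $R_v$ therefore lies inside the strip for large $N$, and projects injectively to the zone. Restricting the projection to open subrectangles that exhaust $R_v$ slowly enough defines $\kappa_{v,N}$. Conditions (1) and (2) of Lemma~\ref{L:patch} hold, the latter because the zones $a(v,0)$ have disjoint interiors.

In these coordinates, the parallelograms $P_{e,0}$ with $s(e)=v$ are based along the left side of $R_v$ and have crossing vector tending to $(w_v,0)$. After the first twist, the parallelograms $Q'_{e,1}$ with $t(e)=v$ are based along the top and have crossing vector tending to $(0,-h_v)$. By our choice of cyclic order,
\begin{equation}\label{E:strips}
P_{e,0}\to\overline{H}_e\ \text{ in the coordinates of }R_{s(e)},\qquad
Q'_{e,1}\to\overline{V}_e\ \text{ in those of }R_{t(e)}.
\end{equation}

\emph{The map.} Let $p\in H_e$, and let $u$ be the vector from the lower left corner of $H_e$ to $p$. By \eqref{E:strips}, $\kappa_{s(e),N}(p)$ is the point of $P_{e,0}$ at position $u+o(1)$ from the base point. Its image under $f_N$ is the point of $P''_{e,1}$ at position $A_\lambda u+o(1)$ from the base point.

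Unroll the zone $b(e,1)$, as it stands after the first twist, with this last base point at the origin. The edge of its broken line that leaves the origin is $\alpha_{s(e)}(1)$, and the edge that arrives there is $\alpha_{t(e)}(N)$. The copy of $Q'_{e,1}$ on the arriving edge is spanned by $\alpha_{t(e)}(N)$ and $\beta_e(1)$, so it tends to
\[
[0,w_{s(e)}/\lambda]\times[0,h_{t(e)}].
\]
This rectangle contains $A_\lambda u$ in its interior. Thus the image point lies in $Q'_{e,1}$, and by \eqref{E:strips} its position in $R_{t(e)}$ is $A_\lambda u+o(1)$ from the lower left corner of $V_e$. That position is $\phi_D(p)+o(1)$. So (3) holds, and Lemma~\ref{L:patch} completes the proof.
\end{proof}

\section{Arbitrary surfaces of finite area}\label{S:general}

A hyperbolic automorphism of a surface of finite area need not come from a diagram, and the metric completion of the surface may be very complicated. Our aim in this section is to show that finiteness of the area is enough.

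\begin{theorem}\label{T:general}
Let $\phi$ be a hyperbolic automorphism of a connected translation surface $X$ of finite area, and let $K\subset X$ be compact. Then there is a closed $\phi$-invariant set $Z\subset X$ such that:
\begin{enumerate}
\item $Z$ is totally disconnected, has area zero, and misses almost every horizontal and almost every vertical leaf;
\item $Z\cap K$ has one-dimensional Hausdorff measure zero;
\item $(X\setminus Z,\phi)$ is a limit of pseudo-Anosov maps of Penner type on compact translation surfaces.
\end{enumerate}
\end{theorem}

In particular, the convergence is uniform on $K$ outside finitely many disks whose diameters have arbitrarily small sum.

The proof combines Theorem~\ref{T:finite} with two classical ideas: Markov rectangles cut out by periodic leaves, as in Adler--Weiss \cite{AW}, and approximation by horseshoes, as in Katok \cite{Ka}. Since $X$ need not be complete, we give the arguments in full. From now on $X$, $\phi$ and $K\ne\emptyset$ are as in the theorem, and $\lambda$ is the stretch factor of $\phi$.

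\subsection{Rectangles from periodic points}

\begin{lemma}\label{L:erg}
The map $\phi$ is ergodic with respect to area, and its periodic points are dense. The horizontal and vertical leaves through a periodic point are complete.
\end{lemma}

\begin{proof}
Ergodicity follows from Hopf's argument. A continuous function with compact support is uniformly continuous. Its forward Birkhoff average is therefore constant on horizontal segments, and its backward average is constant on vertical segments, wherever they exist. The two averages are equal almost everywhere. By Fubini's theorem they are almost everywhere constant in each flat square, and hence in $X$.

By Poincar\'e recurrence, recurrent points are dense. Take a flat square $C$ centered at one of them, and use its center as the origin. Choose $n$ large with $\phi^n(0)$ very close to $0$. Near $0$, the map $\phi^n$ is given by an affine map $g$ of the plane with derivative $A_\lambda^n$. By the identity principle, $\phi^n=g$ on the convex set $C\cap g^{-1}(C)$. This set contains the fixed point $(I-A_\lambda^n)^{-1}g(0)$ of $g$, which is close to $0$.

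Finally, each leaf through a point of period $n$ is the union of the images of a short segment under the powers of $\phi^n$, so it is complete.
\end{proof}

\begin{lemma}\label{L:markov}
There are finitely many disjoint open rectangles $R_1,\dots,R_m$ in $X$, with horizontal and vertical sides, whose closures cover $K$ and which have the following properties for all $n\ge1$.
\begin{enumerate}
\item Each component $H$ of $R_i\cap\phi^{-n}(R_j)$ is a strip of full width in $R_i$, and $\phi^n(H)$ is a strip of full height in $R_j$.
\item For $0<k<n$, the set $\phi^k(H)$ is either contained in one of the rectangles or disjoint from all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:erg}, we can cover $K$ by the interiors of finitely many closed embedded rectangles of diameter less than $1$, each side of which lies on a horizontal or vertical segment of length less than $1$ through a periodic point. Call these the \emph{boxes}, and let $\mathcal P$ be the union of the finitely many periodic orbits used.

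Choose $\ell>2$ with $(\ell+1)/\lambda\le\ell$. Draw the horizontal and vertical segments of radius $\ell$ about every point of $\mathcal P$. If an endpoint of one of these lies in a box, prolong the segment, by at most $1$, until it reaches a perpendicular side of that box. Let $\Sigma^h$ and $\Sigma^v$ be the unions of the resulting horizontal and vertical segments. They contain the sides of the boxes, and by the choice of $\ell$,
\[
\phi(\Sigma^h)\subset\Sigma^h,\qquad\phi^{-1}(\Sigma^v)\subset\Sigma^v.
\]
Every endpoint that lies in a box is now an interior point of a perpendicular segment. So the components of $X\setminus(\Sigma^h\cup\Sigma^v)$ that lie in boxes have no reflex corners, and are rectangles. These are the $R_i$.

By the identity principle, a component of $\phi^n(R_i)\cap R_j$ develops onto the intersection of two rectangles in the plane. The vertical sides of $R_j$ lie in $\Sigma^v\subset\phi^n(\Sigma^v)$, which misses $\phi^n(R_i)$. Hence the horizontal range of $\phi^n(R_i)$ lies within that of $R_j$. The horizontal sides of $\phi^n(R_i)$ lie in $\Sigma^h$, which misses $R_j$. Hence the vertical range of $R_j$ lies within that of $\phi^n(R_i)$. This proves (1).

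Suppose $\phi^k(H)$ meets $R_l$, and develop at a common point. The horizontal range of $\phi^k(H)$ is that of $\phi^k(R_i)$, and its vertical range is that of $\phi^{k-n}(R_j)$. By the previous paragraph, both lie within the ranges of $R_l$. This proves (2).
\end{proof}

Set
\[
\Omega=R_1\cup\dots\cup R_m,\qquad Z=X\setminus\bigcup_{n\in\Z}\phi^n(\Omega).
\]
Then $Z$ is closed and invariant.

\begin{lemma}\label{L:thin}
The set $Z$ satisfies (1) and (2) of Theorem~\ref{T:general}.
\end{lemma}

\begin{proof}
Fix a compact subset of $\Omega$ of positive area. By ergodicity, the forward orbit of almost every point visits it infinitely often. Any other point of the same horizontal leaf is forward asymptotic to the first, so its orbit enters $\Omega$. Thus $Z$ misses almost every horizontal leaf, and likewise almost every vertical leaf.

In each flat square, then, $Z$ is contained in a product of two null subsets of $\R$. So $Z$ is totally disconnected, has area zero, and meets every horizontal or vertical segment in a set of length zero. Finally, $Z\cap K$ lies in the finitely many sides of the $R_i$.
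\end{proof}

\subsection{Discarding the long returns}

By Lemma~\ref{L:markov}, the domain of the first return map to $\Omega$ is a disjoint union of countably many strips $H_e\subset R_{s(e)}$ of full width. Each has a constant return time $n_e$, and returns as a strip of full height in some $R_{t(e)}$. If $R_i$ has width $w_i$ and height $h_i$, then $H_e$ has height $\lambda^{-n_e}h_{t(e)}$. In particular, only finitely many $e$ have a given return time.

The strips $H_e$ fill $\Omega$ up to measure zero, and so do their returns. Therefore
\begin{equation}\label{E:hw}
h_i=\sum_{s(e)=i}\lambda^{-n_e}h_{t(e)},\qquad
w_j=\sum_{t(e)=j}\lambda^{-n_e}w_{s(e)}.
\end{equation}
By ergodicity, the graph on $\{1,\dots,m\}$ with these edges is strongly connected, and the disjoint sets $\phi^k(H_e)$, $0\le k<n_e$, fill $X$ up to measure zero. So
\begin{equation}\label{E:kac}
\area X=\sum_e n_e\lambda^{-n_e}w_{s(e)}h_{t(e)}<\infty.
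\end{equation}
Subdivide each edge $e$ into $n_e$ edges, and attach the rectangles $\phi^k(H_e)$, $0<k<n_e$, to the new vertices. Together with the $R_i$, these form a rectangle system for $(X\setminus Z,\phi)$.

Let $D_n$ be the finite subgraph that keeps only the subdivided edges with $n_e\le n$. We order its edges at each vertex by the positions of the strips.

\begin{lemma}\label{L:trunc}
For large $n$, $D_n$ is a diagram, and its stretch factor $\lambda_n$ tends to $\lambda$. Its eigenvectors can be normalized so that $\area X_{D_n}\to\area X$, and so that each rectangle and strip of $D_n$ converges to the corresponding rectangle or strip of $X$, when all rectangles are drawn with their lower left corners at the origin.
\end{lemma}

\begin{proof}
For large $n$ the graph $D_n$ is strongly connected. Let $M_n(z)$ be the $m\times m$ matrix whose $(i,j)$ entry is the sum of $z^{-n_e}$ over the edges $e$ from $i$ to $j$ with $n_e\le n$. Eliminating the subdivision vertices from the eigenvector equations, we see that $M_n(\lambda_n)$ has spectral radius $1$. Its Perron--Frobenius vectors $h^n,w^n$ give the heights and widths at the $m$ original vertices. The $k$th rectangle along $e$ has width $\lambda_n^{-k}w^n_{s(e)}$ and height $\lambda_n^{k-n_e}h^n_{t(e)}$.

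By \eqref{E:kac}, $\sum_{n_e>n}\lambda^{-n_e}=o(1/n)$. So \eqref{E:hw} gives
\[
(1-\tau_n)h\le M_n(\lambda)h\le h,\qquad\text{where }\tau_n=o(1/n).
\]
The spectral radius of $M_n(\lambda)$ therefore lies in $[1-\tau_n,1]$, and $\lambda_n\le\lambda$. Since every $n_e\ge1$, we have $M_n(\lambda_n)\ge(\lambda/\lambda_n)M_n(\lambda)$, whence $(\lambda/\lambda_n)(1-\tau_n)\le1$. It follows that
\[
1\le(\lambda/\lambda_n)^n\le(1-\tau_n)^{-n}\longrightarrow1.
\]
Thus $\lambda_n\to\lambda$, and $\lambda_n^{-n_e}/\lambda^{-n_e}\to1$ \emph{uniformly} over the edges that are kept.

Consequently $M_n(\lambda_n)$ converges to the irreducible matrix of the system \eqref{E:hw}, and we may normalize so that $h^n\to h$ and $w^n\to w$. The position of a strip is the sum of the sizes of the strips that precede it, and
\[
\area X_{D_n}=\sum_{n_e\le n}n_e\lambda_n^{-n_e}w^n_{s(e)}h^n_{t(e)}.
\]
By dominated convergence in \eqref{E:hw} and \eqref{E:kac}, these sums have the required limits.
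\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Only (3) remains. For each large $n$, apply the construction of \S\ref{S:SN} to $D_n$. The proof of Theorem~\ref{T:finite} provides embeddings $\kappa_{v,N}$ for the rectangles of $D_n$. The error in condition (3) of Lemma~\ref{L:patch} tends to zero uniformly on compact subsets of each strip, since all the maps involved are affine and converge.

Choose $N=N(n)$ so large that:
\begin{itemize}
\item the stretch factor and area of $(S_N,f_N)$ are within $1/n$ of those of $(X_{D_n},\phi_{D_n})$;
\item each $\kappa_{v,N}$ is defined at all points of its rectangle at distance at least $1/n$ from the boundary;
\item the equation in condition (3) holds for $\phi_{D_n}$, with error at most $1/n$, at all points of each strip at distance at least $1/n$ from its boundary.
\end{itemize}
Use the coordinates of Lemma~\ref{L:trunc} to regard $\kappa_{v,N(n)}$ as a map defined on part of the corresponding rectangle of $X$. If $v$ is not yet a vertex of $D_n$, we take the empty map. By Lemma~\ref{L:trunc}, these maps satisfy the hypotheses of Lemma~\ref{L:patch} for our rectangle system on $X\setminus Z$. Hence the chosen pseudo-Anosov maps converge to $(X\setminus Z,\phi)$. They are of Penner type by Proposition~\ref{P:pA}.
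\end{proof}

For approximation by maps of Penner type, some exceptional set is needed in general.

\begin{proposition}\label{P:sharp}
There is a pair $(X,\phi)$ for which Theorem~\ref{T:general} fails with $Z=\emptyset$.
\end{proposition}

\begin{proof}
Shin and Strenner \cite{SS} proved that if the stretch factor of a pseudo-Anosov map has a Galois conjugate on the unit circle, then no power of the map arises from Penner's construction. Let $\phi$ be a hyperbolic automorphism of a compact translation surface $Y$ with such a stretch factor. For instance, take the square of the genus $2$ map with orientable foliations whose stretch factor is the Salem root of $z^4-z^3-z^2-z+1$; see \cite{LaT}. Let $X$ be $Y$ with its cone points deleted.

Suppose $(S_n,f_n)$ converges to $(X,\phi)$. Let $C\subset X$ be the complement of small open disks about the cone points. For large $n$, the maps $f_n\iota_n$ and $\iota_n\phi$ are homotopic on $C$, so $f_n$ permutes the homotopy classes of the curves $\iota_n(\partial C)$. As $f_n$ is pseudo-Anosov, these curves bound disks. The disks cannot contain $\iota_n(C)$, which has positive genus. So $\iota_n|_C$ extends to a homeomorphism $Y\to S_n$ conjugating $\phi$ to $f_n$ up to homotopy, and $f_n$ is not of Penner type.
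\end{proof}

\begin{remark}
The example in Proposition~\ref{P:sharp} is trivially a limit of pseudo-Anosov maps that are not of Penner type. We do not know whether one can always take $Z=\emptyset$ when arbitrary pseudo-Anosov maps are allowed.
\end{remark}

\section*{Appendix. Back to the bakery: one rectangle}

Suppose $D$ has a single vertex and $d\ge2$ loops, so that $\phi_D$ cuts a square into $d$ strips and restacks them in some order. Then $M=(d)$, $\Delta=(2d)$, and
\[
L_N(z)=\frac{d}{z}\,(1+z^{1-N})^2 .
\]
By Lemma~\ref{L:PF}, the stretch factor of $f_N$ is a root, close to $d$, of the equation
\[
(z^N-1)^2=d\,z\,(z^{N-1}+1)^2 .
\]
The surface $S_N$ is made of $2dN$ parallelograms. The stacking order determines how they are glued, but has no effect on their shapes or on this equation. When $d=2$ and the lower strip is sent to the left, the limit is the surface with which we began.

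\end{document}
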